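\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def \R{\mathbb{R}}
\def \C{\mathbb{C}}
\def \Rf{\mathcal{R}}

\numberwithin{equation}{section}

\begin{document}
\title[The $L^p$ Carleman estimate by the method of images]{The $L^p$ Carleman Estimate and Partial Data by the Method of Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung and Tzou showed that the conjugated Laplacian has a Green's function which vanishes on roughly half of the boundary and obeys the $L^p$ bound of Kenig-Ruiz-Sogge. We give a short construction of such an operator, with no pseudodifferential calculus: subtract from the free Green's function its mirror image in the curved boundary, and remove the error by a Neumann series in $L^2$. We deduce the boundary $L^p$ Carleman estimate and uniqueness in the partial data problem for potentials in $L^{n/2}$.
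\end{abstract}

\maketitle

\section{Introduction}

This article contains an elementary proof of a theorem of Chung-Tzou \cite{CT} on the conjugated Laplacian, and of its two applications. Throughout, $\Omega\subset\R^n$ is a bounded smooth domain, $n\geq 3$, and $\nu$ is its \emph{inward} unit normal. For a unit vector $\omega$ and $0<h\leq1$ we set
\[
\phi(x)=\omega\cdot x,\qquad \Delta_\phi=e^{-\phi/h}\Delta e^{\phi/h},\qquad p=\frac{2n}{n-2},\qquad p'=\frac{2n}{n+2}.
\]
The $H^k$ norms are semiclassical, $\|u\|_{H^k}^2=\sum_{|\alpha|\leq k}\|(hD)^\alpha u\|_{L^2}^2$ with $D=-i\partial$, and constants never depend on $h$. Let $\Gamma$ be an open subset of $\partial\Omega$ whose closure lies in $\{\omega\cdot\nu>0\}$. The main result is the following.

\begin{theorem}\label{green}
For all small $h$ there is a linear operator $G_\Gamma:L^{p'}(\Omega)\to H^1(\Omega)\subset L^p(\Omega)$ such that
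\[
h^2\Delta_\phi G_\Gamma f=f\ \text{ in }\Omega,\qquad G_\Gamma f|_\Gamma=0
\]
for every $f\in L^{p'}(\Omega)$, and
\[
\|G_\Gamma\|_{L^2\to H^1}\leq Ch^{-1},\qquad \|G_\Gamma\|_{L^{p'}\to L^p}\leq Ch^{-2}.
\]
\end{theorem}

Duality turns these bounds into Carleman estimates. Write $H^{-1}_\Gamma(\Omega)$ for the dual of $\{v\in H^1(\Omega): v|_\Gamma=0\}$.

\begin{theorem}\label{carleman}
If $h$ is small, then every $u\in C^2(\bar\Omega)$ with $u=0$ on $\partial\Omega$ and $\partial_\nu u=0$ on $\partial\Omega\setminus\Gamma$ satisfies
\[
\|u\|_{L^2(\Omega)}\leq \frac Ch\|h^2\Delta_\phi^*u\|_{H^{-1}_\Gamma(\Omega)},\qquad \|u\|_{L^p(\Omega)}\leq C\|\Delta_\phi^*u\|_{L^{p'}(\Omega)}.
\]
\end{theorem}

\begin{remark}
The inward orientation of $\nu$ is the one used in the construction of \cite{CT}, and it is stated explicitly in \cite{Tz}. With the outward normal both theorems would be false; see Remark \ref{orientation}.
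\end{remark}

The second application is to the Calder\'on problem. Let $q\in L^{n/2}(\Omega)$, and assume that $0$ is not a Dirichlet eigenvalue of $-\Delta+q$. The Dirichlet-to-Neumann map $\Lambda_q:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is then given by the symmetric bilinear form
\[
\langle\Lambda_qf,g\rangle=\int_\Omega \nabla u\cdot\nabla v+quv,
\]
where $u,v\in H^1(\Omega)$ have traces $f,g$ and $(-\Delta+q)u=0$. Fix a unit vector $\omega_0$ and open subsets of the boundary ${\bf F}\supset\{\omega_0\cdot\nu\geq0\}$ and ${\bf B}\supset\{\omega_0\cdot\nu\leq0\}$.

\begin{theorem}\label{inverse}
Suppose that $q_1,q_2\in L^{n/2}(\Omega)$ are as above, and that $\Lambda_{q_1}f$ and $\Lambda_{q_2}f$ agree on ${\bf F}$ whenever $f\in C_0^\infty({\bf B})$. Then $q_1=q_2$.
\end{theorem}

We recall some history. The free Green's function $G_\phi$ of $h^2\Delta_\phi$ goes back to Faddeev \cite{Fa}. Its $L^2$ bound is due to Sylvester-Uhlmann \cite{SU}. Its $L^p$ bound follows from Kenig-Ruiz-Sogge \cite{KRS}, and was applied to unbounded potentials with full data by Chanillo \cite{Ch} and by Lavine-Nachman (see \cite{DKS}). For bounded potentials, partial data were treated by Bukhgeim-Uhlmann \cite{BU} and Kenig-Sj\"ostrand-Uhlmann \cite{KSU} through $L^2$ Carleman estimates, from which Nachman-Street \cite{NS} obtained Green's operators with boundary conditions.

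The three theorems above are due to Chung-Tzou \cite{CT}. Their proof flattens the boundary and factors $h^2\Delta_\phi$ in an $L^p$ calculus of product symbols. It then builds separate parametrices at high and low frequencies, and glues the results for the different pieces of $\Gamma$. The later papers of Tzou \cite{Tz} on manifolds and of Busch-Tzou \cite{BT} on Neumann data rest on the same factorization. Boundary $L^p$ Carleman estimates have also been proved by Dehman-Ervedoza-Thabouti \cite{DET} and Le Balc'h-Thabouti \cite{LT}, for weights satisfying a convexity condition that excludes linear ones.

Our approach is the method of images. In partial data problems it was used by Isakov \cite{Is} for pieces of planes and spheres, where reflection is exact, and by Kenig-Salo \cite[Section 5]{KS} for boundary pieces that are flat in one direction. Here we reflect across an arbitrary $\Gamma$ and estimate the error, using two observations.

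First, the exponential weight confines the image to a layer of thickness $h$ along the boundary, where the reflection is an isometry up to $O(h)$. This gains a factor $h$, which only just cancels the norm $h^{-1}$ of $G_\phi$. Second, $\omega\cdot\nabla G_\phi$ obeys the same $L^2$ bound as $G_\phi$. Since the layer is transversal to $\omega$, cutting off to it on either side of $G_\phi$ gains a further $h^{1/2}$. One use of this gain makes the Neumann series converge. A second use makes the correction to the parametrix so small that Sobolev embedding controls it in $L^p$. The passage from $L^2$ data to $L^{p'}$ data then takes one coercive Dirichlet problem.

The only result we use beyond textbook material is the inequality \eqref{krs} of \cite{KRS}, which concerns functions on $\R^n$ and is also an input to \cite{CT}. No lemma of \cite{CT} is assumed.

Section \ref{sec layer} describes the layer, and Section \ref{sec free} estimates $G_\phi$. Section \ref{sec reflection} constructs the parametrix. Theorems \ref{green} and \ref{carleman} are proved in Section \ref{sec dirichlet}, and Theorem \ref{inverse} in Section \ref{sec inverse}.

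\section{The Boundary Layer}\label{sec layer}

Rotate coordinates $x=(x',x_n)$ so that $\omega=e_n$, and abbreviate
\[
P:=h^2\Delta_\phi=h^2\Delta+2h\partial_n+1.
\]
With our norms the Sobolev inequality reads
\begin{equation}\label{sobolev}
\|u\|_{L^p(\Omega)}\leq Ch^{-1}\|u\|_{H^1(\Omega)}.
\end{equation}

Let $s$ be the signed distance to $\partial\Omega$, positive in $\Omega$. In a tubular neighbourhood $\{|s|<2\epsilon\}$ each point is uniquely of the form $x=y+s\nu(y)$ with $y\in\partial\Omega$, and $\nabla s(x)=\nu(y)$. The reflection
\[
\sigma(y+s\nu(y)):=y-s\nu(y)
\]
is a smooth involution of this neighbourhood. It fixes $\partial\Omega$ and exchanges its two sides. Choose $c>0$ with $\omega\cdot\nu>c$ on $\bar\Gamma$, and put
\[
K:=\{y+t\nu(y): y\in\partial\Omega,\ \omega\cdot\nu(y)\geq c,\ |t|\leq\epsilon\},\qquad \rho:={\bf 1}_K\,e^{-c|s|/(2h)}.
\]
The set $K$ is compact and contains $\bar\Gamma$ in its interior. Both $K$ and $\rho$ are invariant under $\sigma$. Fix a slab $S=\R^{n-1}\times(-L,L)$ containing $\bar\Omega\cup K$. Data given on $\Omega$ or on $S$ are extended by zero.

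\begin{lemma}\label{layer}
We have $\|\rho\|_{L^2}\leq Ch^{1/2}$ and
\[
\|\rho v\|_{L^2}\leq Ch^{1/2}\big(\|v\|_{L^2(S)}+\|\partial_nv\|_{L^2(S)}\big).
\]
\end{lemma}

\begin{proof}
Since $\partial_ns\geq c$ on $K$, we can cover $K$ by finitely many balls in the tubular neighbourhood on which $\partial_ns\geq c/2$. On a vertical chord of such a ball, $s$ can be taken as the variable of integration. This gives
\[
\int\rho(x',x_n)^2\,dx_n\leq Ch\qquad\text{for all }x'.
\]
The first claim follows because $K$ is bounded. For the second, use the one-dimensional inequality $\sup_{|x_n|<L}|v|^2\leq C\int_{-L}^L(|v|^2+|\partial_nv|^2)\,dx_n$ and integrate in $x'$.
\end{proof}

\section{The Green's Function on $\R^n$}\label{sec free}

We have $P=m(hD)$, where
\[
m(\xi)=1-|\xi|^2+2i\xi_n=(i\xi_n+1-|\xi'|)(i\xi_n+1+|\xi'|).
\]
For $\xi'\neq0$ let $\xi^*=(\xi'/|\xi'|,0)$, the zero of $m$ nearest to $\xi$. The first factor of $m$ has modulus $|\xi-\xi^*|$, and the second has modulus at least $(1+|\xi|^2)^{1/2}$. Hence
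\begin{equation}\label{symbol}
|m(\xi)|\geq2|\xi_n|,\qquad |m(\xi)|\geq|\xi-\xi^*|\,(1+|\xi|^2)^{1/2}.
\end{equation}
The zeros form a sphere of codimension two, so $1/m$ is locally integrable. Whenever $\hat f$ is bounded and rapidly decreasing we may therefore define
\[
G_\phi f(x):=(2\pi)^{-n}\int e^{ix\cdot\xi}\frac{\hat f(\xi)}{m(h\xi)}\,d\xi .
\]
This is a smooth function, and $PG_\phi f=f$.

The first estimate below is a form of the bound of \cite{SU}. We prove it by solving ordinary differential equations in $x_n$, as in \cite{KSaU}. The second is the gain from the layer.

\begin{lemma}\label{free L2}
The operator $G_\phi$ extends from $C_0^\infty(S)$ to $L^2(S)$, with $PG_\phi f=f$ in $S$. For $|\alpha|\leq2$,
\begin{align}
\|G_\phi f\|_{H^2(S)}&\leq Ch^{-1}\|f\|_{L^2},\label{free 1}\\
\|\rho\,(hD)^\alpha G_\phi f\|_{L^2}+\|G_\phi(\rho f)\|_{H^2(S)}&\leq Ch^{-1/2}\|f\|_{L^2}.\label{free 2}
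\end{align}
\end{lemma}

\begin{proof}
Suppose that $f$ vanishes outside $S$ and that $\hat f$ is bounded and rapidly decreasing. We claim that $u=G_\phi f$ satisfies
\begin{equation}\label{basic}
\|u\|_{L^2(S)}+\|\partial_nu\|_{L^2(S)}\leq Ch^{-1}\|f\|_{L^2}.
\end{equation}
The bound on $\partial_nu$ follows from Plancherel's theorem and $|m|\geq2|\xi_n|$. To bound $u$, note that for real $a\neq0$ the multiplier $(ih\xi_n+a)^{-1}$ is convolution in $x_n$ with a one-sided exponential, whose $L^\infty$ norm is $h^{-1}$ and whose $L^1$ norm is $|a|^{-1}$. Use the first fact for $a=1-h|\xi'|$ and the second for $a=1+h|\xi'|$. With a tilde denoting the Fourier transform in $x'$, we get
\[
|\tilde u(\xi',x_n)|\leq h^{-1}\int_{-L}^L|\tilde f(\xi',t)|\,dt\qquad\text{for almost every }\xi'.
\]
The Cauchy-Schwarz inequality and Plancherel's theorem now give \eqref{basic}.

Next let $f\in C_0^\infty(S)$ and $|\alpha|\leq2$. By \eqref{symbol} we have $|\xi^\alpha-(\xi^*)^\alpha|\leq C|m(\xi)|$. Therefore
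\[
(hD)^\alpha G_\phi f=G_\phi f_\alpha+g_\alpha,\qquad \hat f_\alpha:=(\xi^*)^\alpha\hat f,\qquad \|f_\alpha\|_{L^2}+\|g_\alpha\|_{L^2}\leq C\|f\|_{L^2}.
\]
The multiplier $(\xi^*)^\alpha$ depends only on $\xi'$, so $f_\alpha$ vanishes outside $S$ and \eqref{basic} applies to it. This proves \eqref{free 1}, and the extension to $L^2(S)$ follows by density. Applying Lemma \ref{layer} to $G_\phi f_\alpha$, and $\rho\leq 1$ to $g_\alpha$, bounds the first term of \eqref{free 2}.

The same argument applies to the operator $G_{-\phi}$, whose multiplier is $1/\overline{m(h\xi)}$. The adjoint of $\rho\,(hD)^\alpha G_{-\phi}$ on $L^2(S)$ is $(hD)^\alpha G_\phi\,\rho$. This bounds the second term of \eqref{free 2}.
\end{proof}

The uniform Sobolev inequality of Kenig-Ruiz-Sogge \cite[Section 2]{KRS} states that
\begin{equation}\label{krs}
\|u\|_{L^p(\R^n)}\leq C_n\|(\Delta+a\cdot\nabla+b)u\|_{L^{p'}(\R^n)}
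\end{equation}
for all Schwartz functions $u$, all $a\in\C^n$ and all $b\in\C$. Its consequence for $G_\phi$ is well known \cite{Ch}. We include the approximation argument, which is essentially the one in \cite{CT}.

\begin{lemma}\label{free Lp}
For $f\in L^2(\Omega)$ we have $\|G_\phi f\|_{L^p(S)}\leq Ch^{-2}\|f\|_{L^{p'}}$.
\end{lemma}

\begin{proof}
By density we may take $f\in C_0^\infty(\Omega)$. Let $\theta\in C_0^\infty(\R)$ equal $1$ near $0$, and set $f_\delta=f-\theta(D_n/\delta)f$. Young's inequality gives $\|f_\delta\|_{L^{p'}}\leq C\|f\|_{L^{p'}}$ uniformly in $\delta$. By \eqref{symbol}, $G_\phi f_\delta$ is a Schwartz function, so \eqref{krs} gives $\|G_\phi f_\delta\|_{L^p}\leq Ch^{-2}\|f\|_{L^{p'}}$. As $\delta\to0$ we have $G_\phi f_\delta\to G_\phi f$ pointwise, by dominated convergence. Fatou's lemma finishes the proof.
\end{proof}

\section{A Parametrix by Reflection}\label{sec reflection}

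Choose a smooth function $0\leq\chi\leq1$, supported in the interior of $K$, with $\chi=1$ on $\Gamma$. The \emph{image} of a function $u$ on $S$ is the function on $\Omega$ given by
\[
\Rf u:=\chi\,e^{(\phi\circ\sigma-\phi)/h}\,(u\circ\sigma).
\]
It equals $u$ on $\Gamma$, and it depends only on the values of $u$ outside $\bar\Omega$. At a point $y+s\nu(y)$ of $K\cap\Omega$ we have $\phi\circ\sigma-\phi=-2s\,\omega\cdot\nu(y)\leq-2cs$. Thus
\begin{equation}\label{decay}
e^{(\phi\circ\sigma-\phi)/h}\leq\rho^4\qquad\text{on }K\cap\Omega.
\end{equation}
This is where the sign of $\omega\cdot\nu$ matters. It follows that $\Rf$ is bounded from $L^p(S)$ to $L^p(\Omega)$ and from $H^1(S)$ to $H^1(\Omega)$, uniformly in $h$.

\begin{lemma}\label{commute}
If $u\in H^2_{loc}(S)$, then almost everywhere in $\Omega$
\[
|P\Rf u-\Rf Pu|\leq Ch\rho^2\sum_{|\alpha|\leq2}|(hD)^\alpha u|\circ\sigma ,
\]
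where the right side is understood to be zero outside $K$.
\end{lemma}

\begin{proof}
Put $U=e^{\phi/h}u$, so that
\[
P\Rf u-\Rf Pu=h^2e^{-\phi/h}\big(\Delta(\chi\,U\circ\sigma)-\chi\,(\Delta U)\circ\sigma\big).
\]
This vanishes outside $K$. On $\partial\Omega$ the differential of $\sigma$ is the orthogonal matrix $I-2\nu\nu^T$, so $\nabla\sigma_j\cdot\nabla\sigma_k=\delta_{jk}+O(|s|)$ on $K$. By the chain rule, on $K\cap\Omega$,
\[
|\Delta(\chi\,U\circ\sigma)-\chi\,(\Delta U)\circ\sigma|\leq Cs\,|\nabla^2U|\circ\sigma+C\,(|\nabla U|+|U|)\circ\sigma .
\]
For $k\leq 2$ we have $|\nabla^kU|\leq Ch^{-k}e^{\phi/h}\sum_{|\alpha|\leq2}|(hD)^\alpha u|$. Together with \eqref{decay}, this gives
\[
|P\Rf u-\Rf Pu|\leq C(s+h)\rho^4\sum_{|\alpha|\leq2}|(hD)^\alpha u|\circ\sigma .
\]
Finally, $s\rho^2\leq se^{-cs/h}\leq Ch$.
\end{proof}

Our parametrix is the free Green's function minus its image:
\[
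Tf:=(G_\phi f)|_\Omega-\Rf G_\phi f,\qquad f\in L^2(\Omega).
\]

\begin{prop}\label{parametrix}
For $f\in L^2(\Omega)$ we have $Tf|_\Gamma=0$ and
\begin{equation}\label{T bounds}
\|Tf\|_{H^1}\leq Ch^{-1}\|f\|_{L^2},\quad \|T(\rho f)\|_{H^1}\leq Ch^{-1/2}\|f\|_{L^2},\quad \|Tf\|_{L^p}\leq Ch^{-2}\|f\|_{L^{p'}}.
\end{equation}
Moreover $PT=I-\rho E$, where $E$ is a linear operator on $L^2(\Omega)$ with $\|E\|\leq Ch^{1/2}$.
\end{prop}

\begin{proof}
The trace vanishes because $\Rf u=u$ on $\Gamma$. The bounds \eqref{T bounds} follow from Lemmas \ref{free L2} and \ref{free Lp} and the boundedness of $\Rf$.

Let $u=G_\phi f$. Since $Pu=f$ vanishes outside $\Omega$, we have $\Rf Pu=0$. By Lemma \ref{commute} and the invariance of $\rho$ under $\sigma$, we can write $P\Rf u=\rho Ef$, where $Ef$ is zero outside $K$ and
\[
|Ef|\leq Ch\sum_{|\alpha|\leq2}|\rho\,(hD)^\alpha u|\circ\sigma .
\]
Now \eqref{free 2} gives $\|Ef\|_{L^2}\leq Ch\cdot h^{-1/2}\|f\|_{L^2}$.
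\end{proof}

\section{The Dirichlet Green's Function and Carleman Estimates}\label{sec dirichlet}

\subsection{Square integrable data}

For small $h$ we have $\|\rho E\|\leq1/2$, so we may define on $L^2(\Omega)$
\begin{equation}\label{neumann}
\tilde G_\Gamma:=T(I-\rho E)^{-1}=T+(T\rho)\,E\,(I-\rho E)^{-1}.
\end{equation}

\begin{prop}\label{L2 green}
For $f\in L^2(\Omega)$ we have $P\tilde G_\Gamma f=f$ and $\tilde G_\Gamma f|_\Gamma=0$, and
\begin{gather}
\|\tilde G_\Gamma f\|_{H^1}\leq Ch^{-1}\|f\|_{L^2},\qquad \|\tilde G_\Gamma(\rho f)\|_{H^1}\leq Ch^{-1/2}\|f\|_{L^2},\label{G H1}\\
\|\tilde G_\Gamma f\|_{L^p}\leq Ch^{-2}\|f\|_{L^{p'}}+Ch^{-1}\|f\|_{L^2}.\label{G Lp}
\end{gather}
\end{prop}

\begin{proof}
The equation and the boundary condition follow from Proposition \ref{parametrix}. In the last term of \eqref{neumann}, the factor $T\rho:L^2\to H^1$ has norm $O(h^{-1/2})$ and $E$ has norm $O(h^{1/2})$. Hence $\|\tilde G_\Gamma-T\|_{L^2\to H^1}\leq C$. Combine this with \eqref{T bounds}, using \eqref{sobolev} for \eqref{G Lp}.
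\end{proof}

\subsection{Proof of Theorem \ref{green}}

It remains to remove the $L^2$ term from \eqref{G Lp}. We do this by smoothing the data with the coercive operator $2-P=1-h^2\Delta-2h\partial_n$.

\begin{lemma}\label{smoothing}
For each $f\in L^{p'}(\Omega)$ there is a unique $z=Zf\in H_0^1(\Omega)$ with $(2-P)z=f$. It satisfies
\[
\|z\|_{H^1}\leq\|f\|_{L^2},\qquad \|z\|_{H^1}\leq Ch^{-1}\|f\|_{L^{p'}},\qquad \|z\|_{L^{p'}}\leq\|f\|_{L^{p'}}.
\]
\end{lemma}

\begin{proof}
For $z\in H^1_0(\Omega)$ we have $\operatorname{Re}\langle(2-P)z,\bar z\rangle=\|z\|_{H^1}^2$. The Lax-Milgram lemma and \eqref{sobolev} give existence, uniqueness and the first two bounds.

The third is the usual $L^r$ contraction property. Given $g\in C_0^\infty(\Omega)$, let $v\in C^\infty(\bar\Omega)$ solve the transposed problem
\[
(1-h^2\Delta+2h\partial_n)v=g,\qquad v|_{\partial\Omega}=0.
\]
Multiply by $|v|^{p-2}\bar v$, integrate, and take real parts. The first order term contributes a multiple of $\int\partial_n|v|^p=0$, and the second order term is nonnegative after integration by parts. Hence $\|v\|_{L^p}\leq\|g\|_{L^p}$. It follows that $|\int zg|=|\int fv|\leq\|f\|_{L^{p'}}\|g\|_{L^p}$, as required.
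\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
For $f\in L^{p'}(\Omega)$ let $z=Zf$ and define
\[
G_\Gamma f:=2\tilde G_\Gamma z-z .
\]
This function depends linearly on $f$, lies in $H^1(\Omega)$, and vanishes on $\Gamma$. It satisfies $PG_\Gamma f=2z-Pz=f$. By \eqref{G H1} and Lemma \ref{smoothing},
\[
\|G_\Gamma f\|_{H^1}\leq Ch^{-1}\|z\|_{H^1}\leq Ch^{-1}\|f\|_{L^2}.
\]
By \eqref{G Lp}, \eqref{sobolev} and Lemma \ref{smoothing},
\[
\|G_\Gamma f\|_{L^p}\leq Ch^{-2}\|z\|_{L^{p'}}+Ch^{-1}\|z\|_{H^1}\leq Ch^{-2}\|f\|_{L^{p'}}.\qedhere
\]
\end{proof}

\subsection{Carleman estimates}

\begin{proof}[Proof of Theorem \ref{carleman}]
Let $f\in C_0^\infty(\Omega)$ and $v=G_\Gamma f$. Both $u$ and $\bar v\,\partial_\nu u$ vanish on all of $\partial\Omega$, so
\[
\int_\Omega(P^*u)\,\bar v=\int_\Omega\big(-h^2\nabla u\cdot\nabla\bar v+2h\,u\,\partial_n\bar v+u\bar v\big)=\int_\Omega u\bar f .
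\]
The last equality is the equation $Pv=f$ tested against $u\in H_0^1(\Omega)$. By Theorem \ref{green}, the left side is at most $Ch^{-1}\|P^*u\|_{H^{-1}_\Gamma}\|f\|_{L^2}$ in modulus, and also at most $Ch^{-2}\|P^*u\|_{L^{p'}}\|f\|_{L^{p'}}$. Taking the supremum over $f$ gives the two estimates.
\end{proof}

\begin{remark}\label{orientation}
Let $\Omega$ be the unit ball and $\Gamma=\partial\Omega\cap\{x_n>1/2\}$, so that $e_n$ points outward along $\Gamma$. Take a smooth $\psi$ with $\psi(t)=0$ for $t\leq0.6$ and $\psi(t)=1$ for $t\geq0.7$. Then $u=e^{x_n/h}\psi(x_n)(1-|x|^{2-n})$ satisfies the boundary conditions of Theorem \ref{carleman}, while $\|u\|_{L^p}\geq C^{-1}e^{0.8/h}$ and $\|\Delta_\phi^*u\|_{L^{p'}}\leq Ce^{0.7/h}$. So the Carleman estimate fails for this $\Gamma$. By the proof just given, no operator as in Theorem \ref{green} exists for it either.
\end{remark}

\section{Complex Geometrical Optics and the Inverse Problem}\label{sec inverse}

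\subsection{Solutions vanishing on $\Gamma$}

The image of a plane wave takes the place of the reflected wave of \cite{KSU,CT}, so there are no eikonal or transport equations to solve. The potential is handled by the argument of Lavine-Nachman, as presented in \cite{DKS} and used in \cite{CT}.

\begin{prop}\label{cgo}
Let $0\leq w\in L^n(\Omega)$ and let $q$ be measurable with $|q|\leq w^2$. Let $u_0=e^{i\eta\cdot x/h}$, where $\eta$ is a real unit vector orthogonal to $\omega$ which may depend on $h$. For small $h$ there is $u\in H^1(\Omega)$ such that
\[
(-\Delta+q)(e^{\phi/h}u)=0,\qquad u|_\Gamma=0,\qquad \lim_{h\to0}\|w(u-u_0)\|_{L^2}=0.
\]
\end{prop}

\begin{proof}
We first solve the equation without potential. Since $Pu_0=0$, Lemma \ref{commute} gives $P\Rf u_0=\rho b$ with $|b|\leq Ch\rho$. Then $\|b\|_{L^2}\leq Ch^{3/2}$ by Lemma \ref{layer}. The function
\[
a:=u_0-\Rf u_0+\tilde G_\Gamma(\rho b)\in H^1(\Omega)
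\]
satisfies $Pa=0$ and $a|_\Gamma=0$. We have $|\Rf u_0|\leq\rho$ by \eqref{decay}, and $\|\tilde G_\Gamma(\rho b)\|_{H^1}\leq Ch$ by \eqref{G H1}. With \eqref{sobolev} this yields
\[
\|a-u_0\|_{L^2}\leq Ch^{1/2},\qquad \|a-u_0\|_{L^p}\leq C.
\]

By H\"older's inequality, multiplication by a function in $L^n$ maps $L^p$ to $L^2$ and $L^2$ to $L^{p'}$. Let $A:=h^2wG_\Gamma w$, an operator on $L^2(\Omega)$. For $M>0$ split $w=\min(w,M)+w_M$. The last display and Theorem \ref{green} give
\[
\|w(a-u_0)\|_{L^2}\leq CMh^{1/2}+C\|w_M\|_{L^n},\qquad \|A\|\leq CM^2h+C\|w\|_{L^n}\|w_M\|_{L^n}.
\]
Since $\|w_M\|_{L^n}\to0$ as $M\to\infty$, both left sides tend to $0$ as $h\to0$.

Write $q=\mu w^2$ with $|\mu|\leq1$. For small $h$, the equation $v=wa+A(\mu v)$ has a solution $v\in L^2(\Omega)$ by Neumann series, and $\|v-wa\|_{L^2}\to0$. Set
\[
u:=a+h^2G_\Gamma(w\mu v).
\]
Then $u\in H^1(\Omega)$, $u|_\Gamma=0$ and $wu=v$. Hence $Pu=h^2w\mu v=h^2qu$, which is the required equation. Finally, $w(u-u_0)=(v-wa)+w(a-u_0)\to0$ in $L^2$.
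\end{proof}

\subsection{Recovering the potential}

The rest of the argument is the standard one \cite{SU,BU,KSU}.

\begin{proof}[Proof of Theorem \ref{inverse}]
By compactness there is $\delta>0$ such that the sets $\Gamma_\pm=\{\pm\omega_0\cdot\nu>\delta\}$ satisfy $\partial\Omega\setminus{\bf B}\subset\Gamma_+$ and $\partial\Omega\setminus{\bf F}\subset\Gamma_-$. Let $\omega$ be a unit vector with $|\omega-\omega_0|<\delta$, so that $\pm\omega\cdot\nu>0$ on $\bar\Gamma_\pm$. Given $\xi\perp\omega$, use $n\geq3$ to choose a unit vector $\omega'$ orthogonal to both $\omega$ and $\xi$, and put
\[
\eta_\pm=-\tfrac12h\xi\pm\big(1-\tfrac14h^2|\xi|^2\big)^{1/2}\omega',\qquad w=(|q_1|+|q_2|)^{1/2}.
\]
Apply Proposition \ref{cgo} to $(\omega,\Gamma_+,\eta_+,q_1)$ and to $(-\omega,\Gamma_-,\eta_-,q_2)$. We obtain solutions $U_\pm=e^{\pm\omega\cdot x/h}u_\pm$ in $H^1(\Omega)$, whose traces $f_\pm$ vanish on $\Gamma_\pm$.

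The traces $f_+$ and $f_-$ are supported in compact subsets of ${\bf B}$ and ${\bf F}$ respectively. They are therefore limits in $H^{1/2}(\partial\Omega)$ of functions in $C_0^\infty({\bf B})$ and $C_0^\infty({\bf F})$. The hypothesis and the symmetry of $\Lambda_{q_2}$ give
\[
0=\langle(\Lambda_{q_1}-\Lambda_{q_2})f_+,f_-\rangle=\int_\Omega(q_1-q_2)U_+U_-=\int_\Omega(q_1-q_2)u_+u_- .
\]
Now $|q_1-q_2|\leq w^2$, and $w(u_\pm-e^{i\eta_\pm\cdot x/h})\to0$ in $L^2$. Since $\eta_++\eta_-=-h\xi$, letting $h\to0$ yields
\[
\int_\Omega(q_1-q_2)e^{-i\xi\cdot x}\,dx=0.
\]
As $\omega$ varies near $\omega_0$, the vectors $\xi\perp\omega$ cover a nonempty open cone. The Fourier transform of $(q_1-q_2){\bf 1}_\Omega$ is entire, so it vanishes identically. Hence $q_1=q_2$.
\end{proof}

\end{document}
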